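\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\g}{\gamma}

\begin{document}

\title{A Short Proof of Full Dimension for Exceptional Times\\
of the Dynamical Discrete Web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamical discrete web is a family of coalescing simple random walks
whose steps are resampled in a continuous dynamical time $\tau$. Fontes,
Newman, Ravishankar and Schertzer proved that the times $\tau$ at which the
walk from the origin is subdiffusive, and so violates the law of the iterated
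logarithm, form a set of Hausdorff dimension one. We give a short,
self-contained proof. It replaces box-crossing events by Lipschitz functions
of the steps of the walk. For these, the required decorrelation estimate
follows in a few lines from the discrete Tanaka formula and the orthogonality
of martingale differences. The proof confines the walk on both sides and gives
explicit constants. A different choice of Lipschitz function yields the lower
bound conjectured by the same authors for the dimension of the times at which
the walk stays above $-K\sqrt t$.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Fontes, Newman,
Ravishankar and Schertzer~\cite{FNRS} on exceptional times for a dynamical
system of coalescing random walks. We first recall the model and state the
results. We then compare the argument with the earlier ones.

\bigskip

{\bf The Dynamical Discrete Web}

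The model is due to Howitt and Warren~\cite{HW}. Each site $(x,t)\in\Z^2$ with
$x+t$ even carries an arrow $\xi^\tau_{x,t}\in\{-1,+1\}$, which is
right-continuous in $\tau\ge0$. The arrow starts as a uniform random sign and
is replaced by a fresh one at the rings of a rate one Poisson clock. Different
sites are independent. In particular,
$\E[\xi^\tau_{x,t}\,\xi^{\tau'}_{x,t}]=e^{-|\tau-\tau'|}$. The walk from the
origin at dynamical time $\tau$ is given by
\[
S^\tau(0)=0,\qquad S^\tau(t+1)=S^\tau(t)+\xi^\tau_{S^\tau(t),\,t},
\]
with linear interpolation between integer times.

For fixed $\tau$ this is a simple symmetric random walk. It therefore obeys
the law of the iterated logarithm (LIL): almost surely, the upper and lower
limits of $S^\tau(t)/\sqrt{2t\log\log t}$ are $+1$ and $-1$. As
in~\cite{FNRS}, a path $\pi$ is called \emph{subdiffusive} if
\[
\liminf_{t\to\infty}\pi(t)/\sqrt t>-\infty
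\qquad\text{or}\qquad
\limsup_{t\to\infty}\pi(t)/\sqrt t<\infty .
\]
A subdiffusive path violates the LIL.

\bigskip

{\bf Main Results}

Our goal is the following theorem, which is Theorem~1.1 of~\cite{FNRS}.

\begin{teo}\label{main}
Almost surely, the set of $\tau\in[0,\infty)$ for which $S^\tau$ is
subdiffusive has Hausdorff dimension one. The same is therefore true of the
set of $\tau$ for which $S^\tau$ violates the LIL.
\end{teo}

It follows from the next statement by letting $K\to\infty$ along the integers.

\begin{teo}\label{twosided}
For every $K>14$, almost surely,
\[
\dim_H\{\tau\ge0:\ |S^\tau(t)|\le K\sqrt t\ \text{ for all }t\ge0\}
\ \ge\ 1-\frac{14}{K}.
\]
\end{teo}

Two-sided exceptional times were first constructed by Jenkins~\cite{J}, who
also showed that their dimension tends to one as $K\to\infty$.
Theorem~\ref{twosided} implies the quantitative lower bound of~\cite{FNRS}
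throughout the range where that bound applies (Remark~\ref{compare}).

The method also gives a sharp one-sided bound. Let
\[
\T(K)=\{\tau\ge0:\ S^\tau(t)\ge-K\sqrt t\ \text{ for all }t\ge0\},
\]
and let $B$ be a standard Brownian motion. By a theorem of Sato~\cite{S}, for
each $K>0$ there is an exponent $p(K)\in(0,1)$ such that
\begin{equation}\label{sato}
\lim_{t\to\infty}t^{p(K)/2}\,
\P\big(B(s)\ge-1-K\sqrt s\ \text{ for all }s\in[0,t]\big)\in(0,\infty).
\end{equation}

\begin{teo}\label{sharp}
For every $K>0$, almost surely, $\dim_H\T(K)\ge1-p(K)$.
\end{teo}

The reverse inequality is Proposition~5.3 of~\cite{FNRS}. Together they give
$\dim_H\T(K)=1-p(K)$, as conjectured in Remark~5.4 of that paper. We know of
no earlier proof of this equality. Neither Theorem~\ref{sharp} nor
(\ref{sato}) is used to prove Theorems~\ref{main} and~\ref{twosided}.

\bigskip

{\bf Comparison With Earlier Proofs}

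Exceptional times were studied for dynamical percolation in~\cite{HPS,SS}. For
a random walk whose increments are resampled individually they were studied
in~\cite{BHPS}, and in that model the LIL never fails.

The proofs in~\cite{FNRS,J} follow the second moment and energy scheme of
Schramm and Steif~\cite{SS}, and the hard step is to decorrelate a
box-crossing event at two dynamical times. In~\cite{FNRS} the two walks are
expressed through three independent walks and a random time change. The error
is then controlled by a tail bound for the time change, by the
Garsia--Rodemich--Rumsey inequality, and by a strong approximation by Brownian
motion. The two-sided result of~\cite{J} carries this out for four walks, with
the help of an auxiliary web.

We keep the scheme of~\cite{SS}. From~\cite{FNRS} we also keep the
geometrically growing time blocks and the splitting of the product over blocks
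at the decorrelation scale. Two changes remove the rest.
\begin{itemize}
\item We use a Lipschitz weight in place of the indicator of an event. Its
covariance at two dynamical times is at most a multiple of the expected number
of meetings of the two walks, and Tanaka's formula bounds that number
directly. No time change, modulus of continuity or Brownian approximation is
needed.
\item This estimate holds conditionally on the past, wherever the two walks
are. We can thus apply it to successive pieces of $S^\tau$ itself, with no
auxiliary paths and no use of the non-crossing property.
\end{itemize}
The identities (\ref{steps}) and (\ref{tanaka}) below are lattice forms of the
two relations by which Howitt and Warren~\cite{HW} define $\theta$-coupled
Brownian motions. Expressing a second moment through the meetings of two walks
is a familiar device for walks in a space-time random environment; see, e.g.,
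\cite{FF}. The random measures of Section~\ref{construction} are positive
martingales of the kind studied by Kahane~\cite{K}.

\section{Sensitivity of Lipschitz Functions}\label{sensitivity}

This section contains the only estimate we need on the interaction between two
dynamical times. Let $\F_t$ be the $\sigma$-field generated by the arrows
$\xi^\tau_{x,s}$ with $s<t$, for all $x$ and all $\tau$. Write
$X^\tau_t=S^\tau(t+1)-S^\tau(t)$. The positions $S^\tau(t)$ are
$\F_t$-measurable, while the arrows in row $t$ are independent of $\F_t$. Hence
\begin{equation}\label{steps}
\E[X^\tau_t\mid\F_t]=0,\qquad
\E[X^\tau_tX^{\tau'}_t\mid\F_t]
=e^{-|\tau-\tau'|}\,\mathbf 1_{\{S^\tau(t)=S^{\tau'}(t)\}}.
\end{equation}
In particular, given $\F_s$, the steps $X^\tau_s,X^\tau_{s+1},\dots$ are
independent uniform signs.

Call $f:\{-1,+1\}^n\to\R$ \emph{$a$-Lipschitz} if flipping one coordinate
changes its value by at most $2a$.

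\begin{prop}\label{decor}
Let $f:\{-1,+1\}^n\to\R$ be $a$-Lipschitz, with mean $m$ under the uniform
measure. Fix an integer $s\ge0$ and set
$F(\tau)=f(X^\tau_s,\dots,X^\tau_{s+n-1})$. Then for $\tau\ne\tau'$,
\[
\E[F(\tau)F(\tau')\mid\F_s]\ \le\ m^2+\frac{2a^2\sqrt n}{|\tau-\tau'|}.
\]
\end{prop}

\begin{proof}
Write $\E_s=\E[\,\cdot\mid\F_s]$, $\rho=e^{-|\tau-\tau'|}$ and
$D_t=S^\tau(t)-S^{\tau'}(t)$. Let $N$ be the number of integers $t\in[s,s+n)$
with $D_t=0$.

The martingale $D$ takes even values and has steps in $\{0,\pm2\}$, so it
cannot jump over zero. Thus $|D_{t+1}|-|D_t|$ equals
$\operatorname{sgn}(D_t)(D_{t+1}-D_t)$ when $D_t\neq0$, and it equals
$1-X^\tau_tX^{\tau'}_t$ when $D_t=0$. Summing over $t$ and using
(\ref{steps}) gives
\begin{equation}\label{tanaka}
(1-\rho)\,\E_sN=\E_s|D_{s+n}|-|D_s|\le\E_s|D_{s+n}-D_s|\le2\sqrt n .
\end{equation}
The last inequality holds because the displacement of each walk has
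conditional second moment $n$.

Revealing the arguments of $f$ one at a time, we can write
\[
F(\tau)=m+\sum_{t=s}^{s+n-1}H^\tau_tX^\tau_t,
\]
where $H^\tau_t$ is the average over $y\in\{-1,+1\}^{s+n-1-t}$ of
\[
\tfrac12\big[f(X^\tau_s,\dots,X^\tau_{t-1},+1,y)
-f(X^\tau_s,\dots,X^\tau_{t-1},-1,y)\big].
\]
Note that $H^\tau_t$ is $\F_t$-measurable and $|H^\tau_t|\le a$. Multiply the
expansions of $F(\tau)$ and $F(\tau')$. By (\ref{steps}), only $m^2$ and the
diagonal terms contribute to the conditional expectation, and so
\[
\E_s[F(\tau)F(\tau')]-m^2
=\rho\sum_{t=s}^{s+n-1}\E_s\big[H^\tau_tH^{\tau'}_t\mathbf 1_{\{D_t=0\}}\big]
\le\rho\,a^2\,\E_sN .
\]
Now apply (\ref{tanaka}) and
$\rho/(1-\rho)=(e^{|\tau-\tau'|}-1)^{-1}\le|\tau-\tau'|^{-1}$.
\end{proof}

\section{Construction of Exceptional Times}\label{construction}

Here we turn Proposition~\ref{decor} into a lower bound on dimension. Fix an
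integer $\g\ge2$ and cut the $t$-axis into blocks at the times $t_0=0$,
$t_{k+1}=t_k+\g^{2k}$. Given weights $f_k:\{-1,+1\}^{\g^{2k}}\to[0,1]$,
$k\ge0$, with means $m_k>0$, set
\[
F_k(\tau)=f_k(X^\tau_{t_k},\dots,X^\tau_{t_{k+1}-1}),\qquad
E=\{\tau\ge0:\ F_k(\tau)>0\ \text{ for all }k\ge0\}.
\]

\begin{prop}\label{dimension}
Suppose there are $A<\infty$ and $b\in(0,1)$ such that each $f_k$ is
$A\g^{-k}$-Lipschitz, and $m_k\ge\g^{-b}$ for all large $k$. Then
$\dim_HE\ge1-b$ almost surely.
\end{prop}

We will use Frostman's energy criterion \cite[Theorem~4.27]{MP}. It says that
a Borel set has Hausdorff dimension at least $\alpha>0$ if it carries a
nonzero finite measure $\mu$ with
\[
\En_\alpha(\mu)=\iint|\tau-\tau'|^{-\alpha}\,\mu(d\tau)\,\mu(d\tau')<\infty .
\]

\begin{proof}
Let $Z_n(\tau)=\prod_{k<n}F_k(\tau)/m_k$. For each $\tau$, this is a mean one
martingale with respect to $(\F_{t_n})$. Take $\tau\ne\tau'$ in $[0,1]$ and
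put $u=|\tau-\tau'|$. The constants $c_i$ below do not depend on $k$, $n$,
$\tau$ or $\tau'$. The bound $F_k\le1$ and Proposition~\ref{decor} give
\[
\frac{\E[F_k(\tau)F_k(\tau')\mid\F_{t_k}]}{m_k^2}
\le\min\Big\{\frac1{m_k},\ 1+\frac{c_1}{\g^ku}\Big\},
\qquad c_1=\frac{2A^2}{\inf_jm_j^2}.
\]
Let $r\ge0$ be the least integer with $\g^ru\ge1$, so that $\g^r\le\g/u$.
Condition block by block, using the first bound for $k<r$ and the second for
$k\ge r$. Both bounds are deterministic and at least one, so for every $n$,
\begin{equation}\label{twopoint}
\E[Z_n(\tau)Z_n(\tau')]
\le\prod_{k<r}\frac1{m_k}\ \prod_{k\ge r}(1+c_1\g^{r-k})
\le c_2\,\g^{rb}\,e^{2c_1}\le\frac{c_3}{|\tau-\tau'|^b}.
\end{equation}

Fix $\alpha\in(0,1-b)$ and let $\mu_n(d\tau)=Z_n(\tau)\,d\tau$ on $[0,1]$. By
(\ref{twopoint}), $\sup_n\E\,\En_\alpha(\mu_n)<\infty$. The total masses
$\mu_n[0,1]$ form a mean one martingale, which is bounded in $L^2$ because
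$\mu_n[0,1]^2\le\En_\alpha(\mu_n)$. Its limit therefore has mean one. Together
with Fatou's lemma, this shows that the event
\[
U=\Big\{\lim_n\mu_n[0,1]>0,\ \ \liminf_n\En_\alpha(\mu_n)<\infty\Big\}
\]
has positive probability.

On $U$, some subsequence of $(\mu_n)$ with bounded energies converges weakly
to a finite measure $\mu\neq0$. Energy is lower semicontinuous under weak
convergence, so $\En_\alpha(\mu)<\infty$. In particular $\mu$ has no atoms.
Each $F_k$ depends on finitely many arrows, so $\{F_k=0\}\cap[0,1]$ is a
finite union of intervals. Their interiors have no $\mu_n$-mass for $n>k$,
hence no $\mu$-mass, and their endpoints have no $\mu$-mass either. Thus $\mu$
is carried by $E$, and $\dim_H(E\cap[0,1])\ge\alpha$ on $U$.

Finally, the arrows are independent stationary mixing Markov chains, so the
shift $\tau\mapsto\tau+1$ is ergodic. Almost surely, then, some integer shift
of the configuration belongs to $U$, which gives
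$\dim_H(E\cap[j,j+1])\ge\alpha$ for some $j$. Let $\alpha\uparrow1-b$ along a
sequence.
\end{proof}

\section{Hausdorff Dimension of Subdiffusive Times}

It remains to choose the weights. The first subsection completes the proof of
the main theorem, and the second proves Theorem~\ref{sharp}.

\subsection{Two-Sided Bound}

\begin{proof}[Proof of Theorems~\ref{twosided} and~\ref{main}]
Take $\g=2$, $b=14/K<1$, $L=K/(2\sqrt3)$, and
\[
f_k(x)=\Big(1-\frac1{L2^k}\max_{j\le4^k}|x_1+\dots+x_j|\Big)^+ .
\]
Flipping one coordinate changes the maximum by at most $2$, so $f_k$ is
$L^{-1}2^{-k}$-Lipschitz. By Doob's $L^2$ inequality, the maximum has mean at
most $2\cdot2^k$. Since $4\sqrt3<7$ and $b\mapsto2^{-b}$ is convex,
\[
m_k\ge1-2/L\ge1-b/2\ge2^{-b}.
\]
Proposition~\ref{dimension} now gives $\dim_HE\ge1-14/K$ almost surely.

Let $\tau\in E$. For every $k$, the walk $S^\tau$ stays within $L2^k$ of
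$S^\tau(t_k)$ during $[t_k,t_{k+1}]$. Since $t_k=(4^k-1)/3$, an integer
$t\in(t_k,t_{k+1}]$ satisfies $4^k\le3t$, and so
\[
|S^\tau(t)|\le L(1+2+\dots+2^k)\le2L\,2^k\le2L\sqrt{3t}=K\sqrt t .
\]
The bound extends to all real $t\ge0$ by concavity of the square root. This
proves Theorem~\ref{twosided}. Such a path is subdiffusive, so letting
$K\to\infty$ proves Theorem~\ref{main}.
\end{proof}

\begin{rmk}\label{compare}
Proposition~5.2 of~\cite{FNRS} states that
$\dim_H\T(K)\ge1-\log\g_0/\log\g(K)$ whenever $\g(K)>\g_0$. There $\g(K)>2$
solves $K=(\g-2)\sqrt{(\g+1)/(\g-1)}$, so $\g(K)<K+2$. The constant $\g_0$ is
the supremum of the inverse probabilities of the box events of that paper. The
first of these events requires four steps to the right, so $\g_0\ge16$. That
bound thus applies only when $K>14$, and for such $K$ we have
$14/K\le\log16/\log(K+2)\le\log\g_0/\log\g(K)$. Hence it follows from
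Theorem~\ref{twosided}.
\end{rmk}

\subsection{Sharp One-Sided Bound}

We now let the weight follow the square-root boundary inside each block.
Passing from one block to the next costs a constant factor in probability, and
the effect of this factor on the dimension vanishes as $\g\to\infty$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $b\in(p(K),1)$. For an integer $\g\ge2$, let
\[
G=\{w\in C[0,1]:\ w(1)\ge3,\ \ w(s)\ge-1/\g-K\sqrt s\ \text{ for all }s\in[0,1]\}.
\]
For Brownian motion, both conditions are increasing in the increments. They
are therefore positively correlated: apply Harris's inequality on a dyadic
grid and refine the grid. By scaling and (\ref{sato}),
\[
\P(B\in G)\ge\P(B(1)\ge3)\;
\P\big(B(s)\ge-1-K\sqrt s\ \text{ for all }s\le\g^2\big)\ge c\,\g^{-p(K)},
\]
where $c>0$ does not depend on $\g$. Fix $\g$ so large that
$\P(B\in G)>\g^{-b}$.

Let $\phi(w)=(1-\g\operatorname{dist}(w,G))^+$, with distance taken in the sup
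norm. Then $\phi\ge\mathbf 1_G$, and $\phi(w)>0$ implies
\begin{equation}\label{support}
w(1)\ge2,\qquad w(s)\ge-2/\g-K\sqrt s\quad\text{for all }s\in[0,1].
\end{equation}
For $x\in\{-1,+1\}^{\g^{2k}}$, let $w_x\in C[0,1]$ interpolate linearly the
values $w_x(j\g^{-2k})=\g^{-k}(x_1+\dots+x_j)$, and put $f_k(x)=\phi(w_x)$.
This weight is $\g\cdot\g^{-k}$-Lipschitz. By Donsker's theorem its mean tends
to $\E\phi(B)>\g^{-b}$, so there is $k_0\ge2$ with $m_k\ge\g^{-b}$ for all
$k\ge k_0$. For $k<k_0$, redefine $f_k$ as the indicator that all steps are
$+1$. The hypotheses of Proposition~\ref{dimension} hold with $A=\g^{k_0}$, so
$\dim_HE\ge1-b$ almost surely.

We check that $E\subset\T(K)$. Let $\tau\in E$. Then $S^\tau(t)=t$ on
$[0,t_{k_0}]$, and in particular
$S^\tau(t_{k_0})\ge\g^{2k_0-2}\ge2\g^{k_0-1}$. If $k\ge k_0$ and
$S^\tau(t_k)\ge2\g^{k-1}$, then (\ref{support}) gives
$S^\tau(t_{k+1})\ge2\g^k$ and
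\[
S^\tau(t)\ge S^\tau(t_k)-2\g^{k-1}-K\sqrt{t-t_k}\ge-K\sqrt t
\qquad\text{for }t\in[t_k,t_{k+1}].
\]
By induction, $\tau\in\T(K)$. Letting $b\downarrow p(K)$ along a sequence
completes the proof.
\end{proof}

\end{document}
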